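\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bW}{\overline W}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathsf E}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fr}[1]{\langle#1\rangle}
\newcommand{\eq}[1]{\overset{#1}{=}}
\newcommand{\head}[1]{\subsubsection*{#1}}
\newcommand{\subhead}[1]{\par\medskip\noindent{\it #1\/}}
\newenvironment{claim}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf #1}]\it}{\end{trivlist}}

\begin{document}

\title{\large\bf Homotopy similarity and the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We describe $r$-similarity of maps $X\to Y$ in terms of the loop group $G$ of $Y$ and settle Podkorytov's conjecture about it. Maps homotopic modulo $\gamma_{r+1}G$ are $r$-similar. The converse holds if $r\le2$ or $X$ is a suspension, and fails for every $r\ge3$. In general, homotopy modulo $\gamma_{s+1}G$ follows from $2^{s-1}$-similarity, and this bound is exact. We also show that strong similarity differs from similarity.
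\end{abstract}

\head{\S~1. Introduction}

Throughout, $X$ is a compact and $Y$ a connected based cellular space. We recall a definition from \cite{Sim}. An {\it ensemble\/} is an element $A=\sum_iu_i\fr{a_i}$ of the free abelian group $\fr{Y^X}$ on the set of based maps $X\to Y$. One writes $A\eq rA'$ if $A$ and $A'$ have the same restriction to every subspace consisting of the basepoint and at most $r$ other points. A map $a$ is {\it $r$-similar\/} to $b$ if $A\eq r\fr b$ for some ensemble $A$ of maps homotopic to $a$. The main theorem of \cite{Sim} says that this is an equivalence on $[X,Y]$. Our aim is to identify it.

Let $G$ be Kan's loop group of $Y$ and $G=\gamma_1G\supseteq\gamma_2G\supseteq\dotsb$ be its lower central series. We call two maps {\it $r$-congruent\/} if they become homotopic after composition with
$$
Y\simeq|\bW G|\to|\bW(G/\gamma_{r+1}G)|.
$$
The maps $r$-congruent to the constant map are those that lift, up to homotopy, to $|\bW\gamma_{r+1}G|$. Podkorytov \cite[\S~1]{Sim} conjectured that they are exactly the maps $r$-similar to the constant map. We prove the following.
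\begin{itemize}
\item[(A)] Any $r$-congruent maps are $r$-similar (Corollary~6.3).
\item[(B)] Any $2^{s-1}$-similar maps are $s$-congruent. If $X$ is a suspension, $s$-similarity suffices (Theorem~7.1).
\item[(C)] For each $s\ge1$, there is a map that is $(2^{s-1}-1)$-similar but not $s$-congruent to the constant map (Theorem~8.2).
\end{itemize}
Thus one half of the conjecture always holds. The other half holds for $r\le2$, and for all $r$ if $X$ is a suspension, for instance a sphere. It is false for every $r\ge3$. Statements (A) and (B) come from an algebraic criterion of $r$-similarity valid for all $X$, $Y$ and $r$ (Theorem~6.2). The same criterion describes the homotopy invariants of order at most $r$.

A finer relation, strong $r$-similarity, was introduced in \cite{Str} and applied in \cite{Com}. It was conjectured in \cite{Str} to coincide with $r$-similarity. In \S~9, we prove this for $r\le2$ and for suspensions, and disprove it for every $r\ge3$.

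The closest earlier results are due to Podkorytov. The first conjecture was proved for $X=S^1$ in \cite[Theorem~11.2]{Cir}, and the second for $r=1$ and for $X=S^1$ in \cite{Str}. In the stable range, invariants of finite order were described through the lower central series in \cite{Sta}. We borrow three ideas from these papers. The scheme of \S\S~4 and 5, a sum of well separated local corrections that gains one point at each subdivision, is that of \cite[\S~15]{Sta}. There it is applied to maps into a simplicial group in the stable range; here it is applied to $\bW G$, with no restriction on dimensions. The induction in \S~7 extends the description of subgroups of a free nilpotent group by polynomial congruences in \cite[\S~8]{Cir}. Wedges of ensembles, used in \S~8, appear in \cite[\S\S~3, 4]{Cir}.

\head{\S~2. Preliminaries}

Maps of spaces and their homotopies are based, and $\sim$ denotes homotopy. For a set $E$, $\fr E$ is the free abelian group with the basis $\fr e$, $e\in E$. An ensemble is {\it affine\/} if its coefficients sum to $1$. Its restrictions to disjoint subsets are {\it independent\/} if its restriction to the union of these subsets is their tensor product.

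\subhead{Similarity.}
Similarity is preserved by compositions \cite[Corollary~2.2]{Cir}, so $X$ and $Y$ may be replaced by homotopy equivalent spaces. We use three further facts from \cite{Sim}.
\begin{itemize}
\item[(S1)] If $A$ and $A'$ are affine ensembles of maps homotopic to $a$ and $b$, respectively, and $A\eq rA'$, then $a$ and $b$ are $r$-similar (Theorem~7.3).
\item[(S2)] If $A\eq r0$, the maps of $A$ can be replaced by homotopic ones so that $A$ vanishes on the union of any $r$ members of some open cover (Corollary~6.2). Maps that agree on a subspace still agree on it after the replacement (Claim~3 in the proof of Lemma~6.1).
\item[(S3)] Given $b\sim b'$ and finitely many maps $d$, there is a pointwise transformation $d\mapsto(x\mapsto h_x(d(x)))$ that takes $b$ to $b'$ and each $d$ to a homotopic map (proof of Lemma~5.1).
\end{itemize}

\subhead{Group rings.}
For a group $P$, let $I=I(P)\subseteq\fr P$ be the augmentation ideal. We have
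$$
I(P\times Q)^k=\sum_{i+j=k}I(P)^i\otimes I(Q)^j.
$$
If $P$ is free, then, by Magnus, $\gr\fr P=\bigoplus_kI^k/I^{k+1}$ is the tensor ring of $P/\gamma_2P$, and $P\cap(1+I^k)=\gamma_kP$ \cite[Ch.~VIII]{Pas}. Hence the groups $I^k/I^{k+1}$ are free abelian for any finite product of free groups.

\subhead{The loop group.}
We follow the conventions of \cite{May}. Let $S$ be the reduced singular complex of $Y$. The group $G_n$ is free on $S_{n+1}\setminus s_0S_n$. Put $B=\bW G$, so that $B_n=G_{n-1}\times\dots\times G_0$. The canonical inclusion $S\to B$ is a weak equivalence, and we identify $Y$ with $|B|$.

Let $K$ be a finite simplicial set and $B^K$ be the set of simplicial maps $K\to B$. Such a map is the same as a twisting function $\tau:K_n\to G_{n-1}$, $n\ge1$. Thus
$$
B^K\subseteq P(K)=\prod_xG_{\dim x-1},
$$
where $x$ runs over the nondegenerate simplices of positive dimension. The formula $A\in I^k$, for $A\in\fr{B^K}$, refers to the group $P(K)$.

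If $K$ is based, its {\it gauge group\/} $\GG$ consists of the collections of functions $g:K_n\to G_n$ that equal $1$ at the basepoint and commute with all degeneracies and all faces except $d_0$. It acts on $B^K$ by
\begin{equation}\label{gauge}
(g\tau)(x)=g(d_0x)\,\tau(x)\,(d_0g(x))^{-1}.
\end{equation}
By the classification of principal bundles \cite[\S\S~19--21]{May}, the orbits are the based homotopy classes. The same is true with any simplicial group in place of $G$.

\subhead{Word maps.}
A function between finite products of the groups $G_n$ is a {\it word map\/} if each of its components is a word in the images of the coordinates under simplicial operators. Homomorphisms, multiplication and inversion respect the powers of augmentation ideals. Hence the linear extension of a word map takes $I^k$ to $I^k$. The structure maps of $B$ are word maps, and so is the evaluation $B^K\to B_n$ at a simplex.

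\begin{claim}{2.1. Lemma.}
Let $K$ and $L$ be finite simplicial sets. A function $B^K\to B^L$ that is defined for all simplicial groups $G$ and is natural in $G$ is the restriction of a word map. If $K$ and $L$ are based, then for any map $h:|L|\to|K|$ there is such a function $h^\#$ with $|h^\#\tau|\sim|\tau|\circ h$.
\end{claim}

\begin{proof}
The functor $G\mapsto(\bW G)^K$ is represented by the loop group $G_K$ of the quotient of $K$ by its set of vertices. This simplicial group is generated by the values of the universal twisting function. The first assertion is now Yoneda's lemma. For the second, use the Kan condition to choose a simplicial map $L\to\bW G_K$ homotopic to the composition of $h$ with the universal map.
\end{proof}

\head{\S~3. A filtered contraction}

We fix $r\ge0$. Let $I^k\subseteq\fr B$ be the simplicial subgroup with the terms $I(B_n)^k$.

\begin{claim}{3.1. Lemma.}
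We have $\fr B=\fr S\oplus I^2$. Let $\pi$ be the projection onto $\fr S$. There are homomorphisms $D:\fr{B_n}\to\fr{B_{n+1}}$ that vanish on $\fr{S_n}$ and on degenerate simplices, take $I^k$ to $I^k$ for $k\le r+1$, and satisfy $\partial D+D\partial=1-\pi$ on normalized chains.
\end{claim}

\begin{proof}
Put $V=G/\gamma_2G$, so that $V_{n-1}=\fr{S_n}/s_0\fr{S_{n-1}}$. The homomorphism
$$
\fr{S_n}\to\fr{B_n}/I^2=\Z\oplus V_{n-1}\oplus\dots\oplus V_0
$$
sends $\fr x$ to $(1,x,d_0x,\dots,d_0^{n-1}x)$. It is bijective because $d_0s_0=\mathrm{id}$. This gives the splitting. Since $S\to B$ is a weak equivalence, $I^2$ is acyclic.

Consider the universal bundle $WG\to B$, where $(WG)_n=G_n\times B_n$. Its standard contraction consists of word maps, so $\gr^k\fr{WG}$ is acyclic for $k\ge1$. The right action of $G$ gives a sequence of simplicial abelian groups
$$
0\to\gr^{k-1}\fr{WG}\otimes V\to\gr^k\fr{WG}\to\gr^k\fr B\to0.
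$$
It is exact because $\gr\fr{G_n}$ is the tensor ring of $V_n$. Thus $\gr^k\fr B$ is acyclic for $k\ge2$. By induction, so is $I^k$.

A nonnegative acyclic complex of free abelian groups is contractible and is a projective object in the category of complexes. Hence the filtration $I^2\supseteq\dots\supseteq I^{r+2}$ splits on normalized chains, with contractible summands. Take the sum of their contractions and extend it by zero on the chains of $S$. Normalized chains form a natural direct summand of a simplicial abelian group, complementary to the degenerate part. So we obtain $D$.
\end{proof}

\head{\S~4. Local correction}

Let $K$ be a finite simplicial complex with a total order on its vertices. For a simplex $\sigma=(v_0<\dots<v_n)$ and $\epsilon\in\{0,1\}^{n+1}$, define a monotone simplicial map $\theta_{\sigma\epsilon}:K\to\Delta^{n+1}$ by
$$
v_i\mapsto i+\epsilon_i,\qquad v\mapsto\#\{i:v_i<v\}\quad(v\notin\sigma).
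$$
Let $\operatorname{sgn}\epsilon$ be $(-1)^j$, where $j$ is the number of zeros in $\epsilon$. For $y\in B_{n+1}$, consider the simplicial map
$$
e_\sigma(y)=\sum_\epsilon\operatorname{sgn}\epsilon\,\fr{y\circ\theta_{\sigma\epsilon}}:K\to\fr B,
$$
and extend $e_\sigma$ linearly to $\fr{B_{n+1}}$.

\begin{claim}{4.1. Lemma.}
For $\tau\in B^K$, we have
$\fr\tau-\sum_\sigma e_\sigma(D\fr{\tau(\sigma)})=\pi\fr\tau$
as simplicial maps $K\to\fr B$.
\end{claim}

\begin{proof}
We compute $e_\sigma(y)$ on a simplex $\rho$ modulo degenerate simplices. If $v_i\notin\rho$, summation over $\epsilon_i$ gives zero. If $\rho\supseteq\sigma$, only the sequences $\epsilon$ consisting of $j$ zeros followed by ones can contribute. For $\rho=\sigma$, they give $\sum_j(-1)^jd_jy$. For $\rho=\sigma\cup\{v\}$, the only contribution is $(-1)^jy$, where $j$ is the position of $v$ in $\rho$. For larger $\rho$, all terms are degenerate.

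Thus $e_\sigma(y)$ induces the chain map $\partial h+h\partial$, where $h$ sends $\sigma$ to $y$ and the other simplices to zero. By Lemma~3.1, the two sides of the required equality induce the same map of normalized chains. By the Dold--Kan correspondence, they coincide.
\end{proof}

Let $K^*\subseteq K$ be a subcomplex. Suppose that each simplex $\sigma$ is assigned a contractible subcomplex $L_\sigma$ containing all simplices that meet $\sigma$. Let $N_\sigma$ be the union of the closed simplices that meet $L_\sigma$. Call $\sigma$ {\it inner\/} if $N_\sigma\cap K^*=\varnothing$. For a subcomplex $W$, let $N(W)$ be the union of the $N_\sigma$ over all $\sigma$ that meet $W$.

\begin{claim}{4.2. Lemma.}
There is a homomorphism $\Phi:\fr{B^K}\to\fr{B^K}$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\Phi\fr\tau$ is an affine ensemble of maps homotopic to $\tau$ rel $K^*$. It equals $\fr\tau$ if $\tau(K)\subseteq S$.
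\item[\rm(b)] If $A\in I^{r+1}$, then $\Phi A\in I^{r+1}$.
\item[\rm(c)] The restriction $\Phi\fr\tau|_W$ depends only on $\tau|_{N(W)}$.
\item[\rm(d)] If $N(W_1),\dots,N(W_k)$ are disjoint, the restrictions $\Phi\fr\tau|_{W_i}$ are independent.
\item[\rm(e)] If $\tau$ is trivial on all simplices that are not inner, then $\Phi\fr\tau|_\rho=\pi\fr{\tau(\rho)}$ for every simplex $\rho$.
\end{itemize}
\end{claim}

\begin{proof}
Take an inner $n$-simplex $\sigma$, a map $\tau$, and $y\in B_{n+1}$. On the contractible complex $L_\sigma$, the maps $\tau$ and $y\circ\theta_{\sigma0}$ are freely homotopic. Extend such a homotopy to $N_\sigma$, keeping it stationary on the simplices disjoint from $L_\sigma$. We make these choices once, for the universal map $N_\sigma\sqcup\Delta^{n+1}\to\bW G_{N_\sigma\sqcup\Delta^{n+1}}$. By Lemma~2.1, the end of the homotopy is then given by a word map of $(\tau|_{N_\sigma},y)$.

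Next, replace $y\circ\theta_{\sigma0}$ on $L_\sigma$ by $y\circ\theta_{\sigma\epsilon}$. This is a homotopic change, since these two maps are homotopic rel the simplices disjoint from $\sigma$. We call the whole operation the {\it insertion\/} of $(y,\epsilon)$ at $\sigma$. It changes $\tau$ by a homotopy supported in $N_\sigma$.

Let $T$ be a set of inner simplices with disjoint $N_\sigma$. For collections $y=(y_\sigma)_{\sigma\in T}$ and $\epsilon=(\epsilon_\sigma)_{\sigma\in T}$, let $\tau_{T,y,\epsilon}$ be the result of all the corresponding insertions. Write $D\fr x=\sum_yD(x,y)\fr y$ and put
$$
\Phi\fr\tau=\sum_T\sum_{y,\epsilon}
\Bigl(\prod_{\sigma\in T}-D(\tau(\sigma),y_\sigma)\operatorname{sgn}\epsilon_\sigma\Bigr)\fr{\tau_{T,y,\epsilon}}.
$$
The summand with $T=\varnothing$ is $\fr\tau$.

Restrict this sum to a subcomplex $W$. If some $\sigma\in T$ has a vertex outside $W$, summation over the corresponding coordinate of $\epsilon_\sigma$ cancels the contribution of $T$. So only those $T$ remain whose members have all their vertices in $W$. This proves (c) and, with $W=\varnothing$, shows that $\Phi\fr\tau$ is affine. The rest of (a) is clear.

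In (d), each remaining $T$ is a union of sets $T_i$ with vertices in $W_i$. These sets can be chosen independently, and insertions at $T_i$ do not affect $W_j$ for $j\ne i$. So the sum factors.

In (e), each remaining $T$ is empty or consists of a single face $\sigma$ of $\rho$, and then $\rho\subseteq L_\sigma$. A simplex $\sigma$ that is not inner has $D\fr{\tau(\sigma)}=0$. So (e) follows from Lemma~4.1.

Finally, for fixed $T$ and $\epsilon$, the sum over $y$ is, up to sign, a composition
$$
\fr{P(K)}\to\fr{P(K)}\otimes\bigotimes_{\sigma\in T}\fr{B_{\dim\sigma}}
\to\fr{P(K)}\otimes\bigotimes_{\sigma\in T}\fr{B_{\dim\sigma+1}}\to\fr{P(K)}.
$$
The outer arrows come from word maps, and the middle one is $\mathrm{id}\otimes\bigotimes D$. All three preserve $I^{r+1}$, which proves (b).
\end{proof}

\head{\S~5. Iterating the correction}

Let $(K,K^*)$ be as in \S~4, with a metric on $|K|$. In this section, all maps are trivial on $K^*$.

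\begin{claim}{5.1. Lemma.}
Given $\eta>0$, there are a subdivision $K'$ of $K$ and a homomorphism $R$ from ensembles of maps $K\to B$ to ensembles of maps $K'\to B$ with the following properties.
\begin{itemize}
\item[\rm(a)] $R\fr\tau$ is an affine ensemble of maps homotopic to $\tau$ rel $K^*$. It is a single map if $\tau(K)\subseteq S$.
\item[\rm(b)] If $A\in I^{r+1}$, then $RA$ vanishes on the union of any $r$ simplices of $K'$.
\item[\rm(c)] The restrictions of $R\fr\tau$ to subcomplexes at mutual distances greater than $\eta$ are independent.
\end{itemize}
\end{claim}

\begin{proof}
We construct successive subdivisions $K=K_0,K_1,\dots,K_r=K'$. The complex $K_j$ can be chosen and equipped as in \S~4 so that all $N_\sigma$ are as small as we wish. Indeed, take a fine subdivision of $K_{j-1}$, use its closed vertex stars as the $L_\sigma$, and let $K_j$ be a much finer subdivision.

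Let $p_j$ send each vertex $v$ of $K_j$ to a vertex of $K_{j-1}$ whose barycentric coordinate at $v$ is largest. This coordinate is at least $1/(\dim K+1)$. So, if $v$ is close enough to a point $x$, then $p_j(v)$ is a vertex of the carrier of $x$ in $K_{j-1}$. For sufficiently small $N_\sigma$, it follows that:
\begin{itemize}
\item $p_j$ is a simplicial map, homotopic to the identity as a map of pairs;
\item $p_j$ takes every simplex that is not inner to $K^*$;
\item if $\rho$ and $\rho'$ are simplices, possibly equal, and $N(\rho)$ meets $N(\rho')$, then $p_j(N(\rho)\cup N(\rho'))$ lies in one simplex.
\end{itemize}
Order the vertices of $K_j$ so that $p_j$ is monotone. Let $\Phi_j$ be the homomorphism of Lemma~4.2 for $K_j$. Put
$$
R_0=\mathrm{id},\qquad R_j=\Phi_j\,p_j^*\,R_{j-1},\qquad R=R_r.
$$
Property (a) follows from Lemma~4.2(a).

Take $A\in I^{r+1}$. By Lemmas 2.1 and 4.2(b), $p_j^*R_{j-1}A\in I^{r+1}$ for all $j$. We show by induction that $R_jA$ vanishes on any union $W$ of $k\le j$ simplices $\rho_1,\dots,\rho_k$ of $K_j$. For $j=0$, this says that $A\in I$. For $j>0$, there are two cases.

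If the $N(\rho_i)$ are disjoint, then, by Lemma~4.2(d) and (e), $R_jA|_W$ is the image of $p_j^*R_{j-1}A$ under the homomorphism
$$
\fr\tau\mapsto\pi\fr{\tau(\rho_1)}\otimes\dots\otimes\pi\fr{\tau(\rho_k)}.
$$
This homomorphism kills $I^{k+1}$ because $\pi$ kills $I^2$. Since $k\le r$, we get zero.

Otherwise, $p_j(N(W))$ lies in a union of $k-1$ simplices of $K_{j-1}$. By induction, $R_{j-1}A$ vanishes on that union. By Lemma~4.2(c), $R_jA|_W=0$. This proves (b).

For (c), take subcomplexes $W_i=W_i^r$ and put $W_i^{j-1}=p_j(N(W_i^j))$. If the sets $N_\sigma$ in $K_1,\dots,K_r$ are small enough, then $N(W_i^j)$ lies in the $\eta/2$-neighbourhood of $W_i$ for all $j\ge1$. So these complexes are disjoint for fixed $j$. By Lemma~4.2(c) and (d) and induction on $j\ge1$, the restrictions of $R_j\fr\tau$ to the $W_i^j$ are independent.
\end{proof}

\head{\S~6. An algebraic criterion of similarity}

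Let $K$ be any finite based simplicial set with $|K|\simeq X$. We identify $[X,Y]$ with the set of $\GG$-orbits in $B^K$.

\begin{claim}{6.1. Lemma.}
{\rm(a)} If $\sum_iu_i\fr{a_i}\eq r0$ in $\fr{Y^X}$, then there are $\tau_i\in B^K$ representing $[a_i]$ such that $\sum_iu_i\fr{\tau_i}\in I^{r+1}$.

{\rm(b)} If $\sum_iu_i\fr{\tau_i}\in I^{r+1}$, where $\tau_i\in B^K$, then there are affine ensembles $A_i\in\fr{Y^X}$ of maps in the classes $[\tau_i]$ such that $\sum_iu_iA_i\eq r0$.
\end{claim}

\begin{proof}
We may assume that $X$ is a polyhedron. By Lemma~2.1, it suffices to prove each assertion for some triangulation $K$ of $X$. Assertion (b) is then Lemma~5.1, with $K^*$ the basepoint.

For (a), apply (S2) and choose $K$ so that each simplex lies in a member of the cover. The map $a_i$ defines a simplicial map from $K$ to the singular complex of $|B|$. Compose it with a fixed retraction of that complex onto the Kan complex $B$, and call the result $\tau_i$. The ensemble $\sum_iu_i\fr{\tau_i}$ vanishes on the union of any $r$ simplices. So it vanishes under the projection of $P(K)$ onto any $r$ factors. Write $\fr{P(K)}$ as a tensor product of the groups $\fr{G_n}=\Z\oplus I(G_n)$ and expand. Our ensemble has components only in summands with more than $r$ factors $I(G_n)$. These summands lie in $I^{r+1}$ (cf.\ \cite[(6.1)]{Sta}).
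\end{proof}

Recall that a function $f$ from $[X,Y]$ to an abelian group has {\it order\/} at most $r$ if its linear extension kills all ensembles $A\eq r0$.

\begin{claim}{6.2. Theorem.}
{\rm(a)} The classes of $a,b\in B^K$ are $r$-similar if and only if
$$
\fr b\in\fr{\GG a}+I^{r+1}
$$
in the group ring of $P(K)$.

{\rm(b)} A function $f$ on $[X,Y]$ has order at most $r$ if and only if the homomorphism $\fr\tau\mapsto f([\tau])$ kills $\fr{B^K}\cap I^{r+1}$.
\end{claim}

\begin{proof}
Assertion (b) is immediate from Lemma~6.1. In (a), ``if'' follows from Lemma~6.1(b) and (S1). For ``only if'', Lemma~6.1(a) gives the inclusion with some $gb$, $g\in\GG$, in place of $b$. By \eqref{gauge}, $\GG$ acts by two-sided translations of $P(K)$ and thus preserves $I^{r+1}$. It remains to apply $g^{-1}$.
\end{proof}

\begin{claim}{6.3. Corollary.}
Any $r$-congruent maps are $r$-similar.
\end{claim}

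\begin{proof}
Represent the maps by $a,b\in B^K$. Lift their homotopy along the Kan fibration $B\to\bW(G/\gamma_{r+1}G)$. This replaces $a$ by a homotopic map equal to $b$ modulo $\gamma_{r+1}P(K)$. Then $\fr b-\fr a\in I^{r+1}$.
\end{proof}

\head{\S~7. From similarity to congruence}

\begin{claim}{7.1. Theorem.}
Let $s\ge1$. Any $2^{s-1}$-similar maps $X\to Y$ are $s$-congruent. If $X$ is a homotopy retract of the suspension of a compact cellular space, then any $s$-similar maps are $s$-congruent.
\end{claim}

\begin{proof}
Let $a,b\in B^K$ represent $r$-similar maps. Put $P=P(K)$. We regard elements of $P$ as elements of the group ring and let $\GG$ act on it linearly by \eqref{gauge}. Then $(g-1)I^w\subseteq I^{w+1}$. By Theorem~6.2,
$$
b-\sum_{i=1}^mu_ia_i\in I^{r+1},\qquad a_i\in\GG a.
$$
Put $a_0=b$.

Let $\phi=(\phi_0,\dots,\phi_m)$ be a family in a torsion-free abelian group. Say that $\phi$ has {\it degree\/} at most $d$ if, for each homomorphism $l$ from this group to $\Q$, there is a homomorphism $F:\fr P/I^{d+1}\to\Q$ with $l(\phi_i)=F(a_i)$ for all $i$. The degree of a product is at most the sum of the degrees, because the diagonal $P\to P\times P$ preserves the powers of $I$. If $\phi$ has degree at most $r$, then
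\begin{equation}\label{mean}
\phi_0=\sum_{i=1}^mu_i\phi_i.
\end{equation}

\subhead{The general case.}
Here $r=2^{s-1}$. For $k=1,\dots,s+1$, we construct elements $t_i\in\GG a_i$ such that $t_i\equiv a\pmod{I^k}$ and
\begin{equation}\label{deg}
\text{$t\bmod I^{w+1}$ has degree at most $2^{k-1}(w-k+1)$ for all $w\ge k$.}
\end{equation}
For $k=1$, take $t_i=a_i$. Suppose that we have such $t_i$ for some $k\le s$.

Consider the subgroup $\GG_k=\{g\in\GG:ga\equiv a\bmod I^k\}$ and the homomorphism
$$
\partial:\GG_k\to I^k/I^{k+1},\qquad g\mapsto ga-a.
$$
For $i\ge1$, the class of $\xi_i=t_i-a$ lies in the image of $\partial$, since $t_i\in\GG a$. The family $\xi\bmod I^{k+1}$ has degree at most $2^{k-1}\le r$. By \eqref{mean}, the class of $\xi_0$ lies in that image too.

The classes of the $\xi_i$ generate a free abelian group. Choose its basis $\partial g_1,\dots,\partial g_l$, where $g_j\in\GG_k$, and write $\xi_i\equiv-\sum_jn_{ij}\partial g_j$. Each integer family $(n_{ij})_i$ has degree at most $2^{k-1}$. Put
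$$
t_i'=g_1^{n_{i1}}\cdots g_l^{n_{il}}\,t_i.
$$
Then $t_i'\equiv a\pmod{I^{k+1}}$. Modulo $I^{w+1}$, the binomial formula gives
\begin{equation}\label{bin}
t_i'\equiv\sum_\nu\binom{n_i}\nu\nabla^\nu(a+\xi_i),
\qquad\nabla^\nu=(g_1-1)^{\nu_1}\cdots(g_l-1)^{\nu_l},
\end{equation}
where $\nu$ is a multi-index. The coefficient $\binom{n_i}\nu$ has degree at most $2^{k-1}|\nu|$.

For $\nu\ne0$, we have $\nabla^\nu a\in I^{k+|\nu|-1}$. So this term vanishes unless $|\nu|\le w-k+1$. The term $\nabla^\nu\xi_i$ vanishes unless $w-|\nu|\ge k$. It depends linearly on $\xi_i\bmod I^{w-|\nu|+1}$ and thus has degree at most $2^{k-1}(w-|\nu|-k+1)$. Hence $t'\bmod I^{w+1}$ has degree at most $2^{k-1}(w-k+1)$. For $w\ge k+1$, this is at most $2^k(w-k)$, which is \eqref{deg} for $k+1$.

At the end, $t_0\in\GG b$ and $t_0\equiv a\pmod{I^{s+1}}$. By Magnus' theorem, $t_0$ and $a$ have the same image in $\bW(G/\gamma_{s+1}G)$.

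\subhead{The case of a suspension.}
Here $r=s$. The assertion passes to retracts, so let $X$ be a suspension. Take for $K$ a simplicial suspension with the apex of the cone as the first vertex. Then $d_0x$ is at the basepoint for every nondegenerate simplex $x$ of positive dimension. By \eqref{gauge}, $\GG$ acts by right translations. Thus $(g-1)I^w\subseteq I^{w+k}$ for $g\in\GG_k$.

Repeat the induction with the bound $w$ in \eqref{deg}. The integers $n_{ij}$ now have degree at most $k\le r$. The term with index $\nu$ in \eqref{bin} vanishes unless $k|\nu|\le w$, and it has degree at most $k|\nu|+(w-k|\nu|)=w$. So the induction goes through.
\end{proof}

\head{\S~8. Exactness of the bound}

Let $M=K(\Q/\Z,m-1)$, $m\ge2$, be the standard simplicial abelian group, whose normalized complex is concentrated in one degree. An {\it example of weight\/} $s$ consists of the following data.
\begin{itemize}
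\item[(i)] A connected simplicial group $U$ that contains $M$, for some $m$, as a central subgroup, and a simplicial map $f:U\to M$. We require that $f(1)=0$, that $f(xa)=f(x)+a$ for $a\in M$, and that the linear extension of $f$ kill $I(U_n)^{s+1}$ for all $n$.
\item[(ii)] A connected based simplicial set $Z$ with finite reduced homology groups, and an essential map $\zeta:Z\to\bW M$. Let $u:Z\to\bW U$ be the induced map.
\item[(iii)] An ensemble $A\eq{2^{s-1}-1}0$ of maps $|Z|\to|\bW U|$ of the form $\fr{\tilde u}-\sum_iu_i\fr{a_i}$, where $\tilde u\sim|u|$ and all $a_i$ are null-homotopic.
\end{itemize}

\begin{claim}{8.1. Lemma.}
Examples of all weights $s\ge1$ exist.
\end{claim}

\begin{proof}
For $s=1$, take $m=2$, $U=M$, $f=\mathrm{id}$, $|Z|\simeq S^2\cup_2e^3$, the nonzero class $\zeta$, and $A=\fr u-\fr0$. Given an example of weight $s$, we construct one of weight $s+1$. Its parts are marked with a prime, and $m'=2m+1$.

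Let $q$ be the exponent of $H_m(Z)$. We may assume that $\zeta$ takes values in $\bW M_0$, where $M_0=K(\frac1q\Z/\Z,m-1)\subseteq M$. Let $C\supseteq M_0$ be the simplicial abelian group with the normalized complex
$$
\Z\xrightarrow{\;q^2\;}\Z\xrightarrow{\;1/q\;}\tfrac1q\Z/\Z
$$
in degrees $m+1$, $m$, $m-1$. Then $C$ is a $K(\Z/q,m)$ and $C/M_0$ is a $K(\Z/q^2,m)$. Let $\psi\in H_m(C)$ be the generator given by the element $q$ of the middle term. Form the central product
$$
U^+=(U\times C)/\{(a,-a):a\in M_0\}.
$$

\subhead{Step 1: a cocycle.}
The projections of $C$ onto the three terms of its normalized complex are additive normalized cochains $v$, $w$, $\phi$ of degrees $m+1$, $m$, $m-1$. Extend them to $U^+$ by
$$
v(x,c)=v(c),\qquad w(x,c)=w(c),\qquad\phi(x,c)=f(x)+\phi(c).
$$
Then $\delta v=0$, $\delta w=q^2v$, and $\delta\phi=w/q$ in $\Q/\Z$. The functions $v$ and $w$ are homomorphisms, and $\phi$ kills $I^{s+1}$. Each of the three satisfies $\alpha(xc)=\alpha(x)+\alpha(c)$ for $c\in C$.

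Using the Alexander--Whitney product, define a $\Q/\Z$-valued $2m$-cochain on $U^+\times U^+$:
$$
\omega=\frac{w\times w}{q^3}+(-1)^m(v\times\phi-\phi\times v).
$$
The coboundary of the first summand is $(v\times w+(-1)^mw\times v)/q$, and that of the second is its negative. So $\omega$ is a normalized cocycle. Its value on $\psi\times\psi$ is $q^2/q^3=1/q$.

Regard $\omega$ as a simplicial map $U^+\wedge U^+\to M'=K(\Q/\Z,2m)$. It extends to a homomorphism $\omega:I_1\otimes I_2\to M'$, where $I_1$ and $I_2$ are the augmentation ideals of two copies $U_1$ and $U_2$ of $U^+$. The properties of $v$, $w$ and $\phi$ give
\begin{gather}
\omega(I_1^i\otimes I_2^j)=0\qquad(i,j\ge1,\ i+j\ge s+2),\label{om1}\\
\omega\bigl(x(c-1)\otimes(c'-1)y\bigr)=\omega(c,c')\qquad(x,y\in U^+,\ c,c'\in C).\label{om2}
\end{gather}

\subhead{Step 2: the group $U'$.}
The quotient of the ring $\fr{U_1*U_2}$ by the ideal generated by $I_2I_1$ is $\Z\oplus I_1\oplus I_2\oplus(I_1\otimes I_2)$. Let $F:\fr{U_1*U_2}\to M'$ be $\omega$ applied to the last component. By \eqref{om1}, $F$ kills $I^{s+2}$. Take $c\in C\subseteq U_1$ and $c'\in C\subseteq U_2$. In the quotient ring, $cc'-c'c=(c-1)\otimes(c'-1)$. So \eqref{om2} gives
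$$
F(xcc'y)=F(xc'cy)+\omega(c,c'),\qquad x,y\in U_1*U_2.
$$
Let $U'$ be the quotient of $(U_1*U_2)\times M'$ by the relations
$$
cc'c^{-1}c'^{-1}=\omega(c,c').
$$
The function $(x,a)\mapsto F(x)+a$ descends to a simplicial map $f':U'\to M'$. It is the identity on $M'$, so $M'$ is embedded in $U'$. Condition (i) holds with $s+1$.

\subhead{Step 3: the map $\zeta'$.}
Restrict the bundle $WC\times WC$ to $\bW C\vee\bW C$. Its total space
$$
J=(WC\times C)\cup(C\times WC)
$$
is a model of the join of two copies of $C$. So $J$ is $2m$-connected and $\pi_{2m+1}(J)=H_{2m+1}(J)=\Z/q$.

Let $H$ be the kernel of the homomorphism from the free product $C*C$ to $C\times C$. The map $\bW C\vee\bW C\to\bW(C*C)$ is a weak equivalence, by the corresponding fact for discrete groups applied in each dimension. Hence $J\simeq\bW H$ over $\bW(C*C)$. The group $H$ is generated by the commutators of $c$ and $c'$, so $C*C\to U'$ takes $H$ to $M'$. The composition of the commutator map $C\wedge C\to H$ with $H\to M'$ is $\omega$. The class $\psi\times\psi$ is spherical in $C\wedge C$, and $\omega$ takes the value $1/q$ on it. Therefore the resulting map $J\to\bW M'$ is injective on $H_{2m+1}$.

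Let $\tilde Z\to Z$ be the principal $C$-bundle induced by $\beta:Z\xrightarrow\zeta\bW M_0\to\bW C$. Let
$$
Z'=(\tilde Z\times C)\cup_{C\times C}(C\times\tilde Z)
$$
be the pullback of $J$ along $\beta\vee\beta$, and $p:Z'\to Z\vee Z$ be the projection. By the Serre spectral sequence and the Mayer--Vietoris sequence, $Z'$ has finite reduced homology groups. Let $\zeta'$ represent the composition $Z'\to J\to\bW M'$.

We show that $\zeta'$ is essential. Choose $z\in H_m(Z)$ with $\zeta(z)\ne0$. The Serre sequence
$$
H_m(C)\xrightarrow{\;i_*\;}H_m(\tilde Z)\to H_m(Z)\to0
$$
is exact. Lift $z$ to $\tilde z\in H_m(\tilde Z)$. Since $qz=0$, we have $q\tilde z=i_*(k\psi)$ for some $k$. The space $\tilde Z$ maps to the homotopy fibre of $\bW M_0\to\bW C$, which is $C/M_0$. The image of $\tilde z$ in $H_m(C/M_0)=\Z/q^2$ is nonzero modulo $q$, because $\zeta(z)\ne0$. Hence $q\tilde z\ne0$, and so $k\psi\ne0$.

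The class $\vartheta=k\psi\times\psi\in H_{2m}(C\times C)$ is thus nonzero. Its image in $\tilde Z\times C$ is $q\tilde z\times\psi=\tilde z\times q\psi=0$, and likewise for $C\times\tilde Z$. So $\vartheta$ is the Mayer--Vietoris boundary of some $z'\in H_{2m+1}(Z')$. The image of $z'$ in $H_{2m+1}(J)$ has the same boundary and is therefore nonzero. Thus $\zeta'(z')\ne0$, which gives (ii).

\subhead{Step 4: the ensemble.}
The two homomorphisms $U\to U_i\to U'$ give a map $j:\bW U\vee\bW U\to\bW U'$. By construction, $u'\sim j\circ(u\vee u)\circ p$. Let $A\vee A$ be the bilinear extension of the wedge of maps, and put
$$
A'=j\circ(A\vee A)\circ p.
$$
Of any $2^s-1$ points of $|Z|\vee|Z|$, at most $2^{s-1}-1$ lie in a suitable one of the two summands, not counting the basepoint. Hence $A'\eq{2^s-1}0$.

One term of $A'$ is $j\circ(\tilde u\vee\tilde u)\circ p\sim|u'|$, with coefficient $1$. In any other term, one of the two wedge factors is null-homotopic. Up to homotopy, such a term is constant or factors through a composition
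$$
Z'\xrightarrow{\;p\;}Z\vee Z\to Z\xrightarrow{\;\beta\;}\bW C,
$$
where the middle map collapses a summand. This composition lifts to $WC$, so it is null-homotopic. This gives (iii).
\end{proof}

For a simplicial group $U$, let $\Gamma_s(U)$ be the multiplicative simplicial group $1+I(U)/I(U)^{s+1}$. The natural homomorphism $U\to\Gamma_s(U)$ kills $\gamma_{s+1}U$. So $s$-congruent maps become homotopic in $\bW\Gamma_s(G)$.

\begin{claim}{8.2. Theorem.}
For each $s\ge1$, there are a compact connected $X$, a simply connected $Y$, and a map $X\to Y$ that is $(2^{s-1}-1)$-similar to the constant map but is essential in $\bW\Gamma_s(G)$. In particular, it is not $s$-congruent to the constant map.
\end{claim}

\begin{proof}
Take an example of weight $s$. Let $K\subseteq Z$ be a finite connected subcomplex on which $\zeta$ is essential. Put $X=|K|$ and $Y=|\bW U|$. By (iii), $u|_K$ is $(2^{s-1}-1)$-similar to the constant map.

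A weak equivalence $S\to\bW U$ has an adjoint $G\to U$. So it suffices to show that $u|_K$ is essential in $\bW\Gamma_s(U)$. Suppose that it is not. Then, by \eqref{gauge}, there is a gauge transformation $g$ with values in $\Gamma_s(U)$ such that $\zeta(x)\,d_0g(x)=g(d_0x)$. By (i), $f$ extends linearly to a simplicial map $\Gamma_s(U)\to M$, which still satisfies $f(xa)=f(x)+a$. Thus $f\circ g$ is a gauge transformation with values in $M$, and
$$
\zeta(x)+d_0f(g(x))=f(g(d_0x)).
$$
So $\zeta|_K$ is null-homotopic, a contradiction.
\end{proof}

For $r\ge3$, we have $2^{r-1}-1\ge r$. So the map with $s=r$ is $r$-similar to the constant map and does not lift to $|\bW\gamma_{r+1}G|$.

\head{\S~9. Strong similarity}

We recall the definition from \cite[\S~2]{Str}. For a nonempty finite set $E$, let $\Delta E$ be the simplex spanned by $E$. Put $X_E=(\Delta E\times X)/(\Delta E\times*)$, and let $\pr:X_E\to X$ be the projection. An affine ensemble of maps $X_E\to Y$ is {\it fissile\/} if its restrictions over any disjoint faces of $\Delta E$ are independent. A map $a$ is {\it strongly $r$-similar\/} to $b$ if, for every $E$, there is a fissile ensemble $A$ of maps homotopic to $a\circ\pr$ with $A\eq r\fr{b\circ\pr}$. This relation implies $r$-similarity, respects homotopy, and is preserved by compositions \cite[Theorem~6.1, Corollary~5.1]{Str}.

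\begin{claim}{9.1. Theorem.}
{\rm(a)} Any $r$-congruent maps are strongly $r$-similar.

{\rm(b)} Strongly $r$-similar maps become homotopic in $\bW\Gamma_r(G)$.
\end{claim}

\begin{proof}
We may assume that $X$ is a polyhedron.

(a) Triangulate $X$ by $K$. Since $S$ is a Kan complex, we can represent $b$ by a map $K\to S$. As in Corollary~6.3, represent $a$ by a map $K\to B$ equal to $b$ modulo $\gamma_{r+1}G$. Then $\fr{a\circ\pr}-\fr{b\circ\pr}\in I^{r+1}$ on $\Delta E\times K$.

Apply Lemma~5.1 to the pair $(\Delta E\times K,\Delta E\times*)$, with $\eta$ smaller than the distances between the preimages of disjoint faces. The ensemble $A=R\fr{a\circ\pr}$ is fissile and consists of maps homotopic to $a\circ\pr$. Moreover, $A\eq rR\fr{b\circ\pr}=\fr{b'}$ for some $b'\sim b\circ\pr$. By (S3), a pointwise transformation takes $b'$ to $b\circ\pr$. It preserves fissility and the relation $\eq r$.

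(b) Take $E=\{0,\dots,r\}$ and a fissile ensemble $A=\sum_iu_i\fr{c_i}$ as in the definition. Put $c_*=b\circ\pr$. Apply (S2) to $A-\fr{c_*}$. Coincidences of maps are preserved, so $A$ remains fissile.

Let $K$ be a fine triangulation of $X$, and $\Lambda$ be a fine subdivision of the edge path $0,1,\dots,r$ in $\Delta E$. As in Lemma~6.1(a), we convert our maps, simplex by simplex, into simplicial maps $\Lambda\times K\to B$ with $A-\fr{c_*}\in I^{r+1}$. Represent $a$ by an element of $B^K$.

Let $c$ be one of these maps. It has restrictions $c^e\in B^K$ over the vertices $e\in E$. Its restriction over the edge $[e,e+1]$ determines $g^e\in\GG$ with $g^ec^e=c^{e+1}$. We choose $g^e$ on the universal homotopy, so its values are given by word maps of that restriction. For $c=c_i$, we also choose $g^{-1}\in\GG$ with $g^{-1}a=c^0$, as a function of $c^0$ alone. (Superscripts here are indices.) Put $g=g^{r-1}\cdots g^0g^{-1}$. Then, for each simplex $x$ of $K$ of positive dimension,
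\begin{equation}\label{lin}
c^r(x)\,d_0g(x)=g(d_0x)\,a(x).
\end{equation}

For a function $\phi$ of $c$ with values in $\fr{G_n}/I^{r+1}$, put $\EE\phi=\sum_iu_i\phi(c_i)$. Mark the objects associated with $c_*$ by a star. We claim that
\begin{equation}\label{cov}
\EE\bigl[(c^r(x)-c_*^r(x))\,d_0g(x)\bigr]=0.
\end{equation}
Put $\varepsilon_r=c^r(x)-c^r_*(x)$ and $\varepsilon_e=d_0g^e(x)-d_0g_*^e(x)$ for $0\le e<r$. These elements lie in $I$. Substitute $d_0g^e(x)=d_0g^e_*(x)+\varepsilon_e$ in \eqref{cov} and expand.

The term containing all of $\varepsilon_0,\dots,\varepsilon_r$ is zero. Any other term omits some $\varepsilon_j$, $j<r$. It is then a product $\phi\phi'$, where $\phi$ depends only on $c$ over the face $\{j+1,\dots,r\}$, and $\phi'$ only on $c$ over the face $\{0,\dots,j\}$. By fissility, $\EE(\phi\phi')=\EE\phi\,\EE\phi'$. The function $\phi$ is a linear combination of products of word maps and constants, so its linear extension kills $I^{r+1}$. Hence $\EE\phi=\phi(c_*)$. This is zero because $\phi$ contains the factor $\varepsilon_r$. So \eqref{cov} holds.

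Since $A$ is affine, $\bar g(x)=\EE g(x)$ is a gauge transformation with values in $\Gamma_r(G)$. By \eqref{lin} and \eqref{cov},
$$
c_*^r(x)\,d_0\bar g(x)=\bar g(d_0x)\,a(x).
$$
Thus $a$ and $c_*^r$ are homotopic in $\bW\Gamma_r(G)$, and $c_*^r$ represents $[b]$.
\end{proof}

\begin{claim}{9.2. Corollary.}
If $r\le2$, or if $X$ is a homotopy retract of the suspension of a compact cellular space, then $r$-similarity, strong $r$-similarity and $r$-congruence coincide on $[X,Y]$. For each $r\ge3$, there are $r$-similar maps that are neither strongly $r$-similar nor $r$-congruent.
\end{claim}

\begin{proof}
The first assertion follows from Theorems 7.1 and 9.1(a), since $2^{r-1}=r$ for $r=1,2$ and the case $r=0$ is trivial. The second follows from Theorem~8.2 with $s=r$ and Theorem~9.1(b).
\end{proof}

We do not know whether strong $r$-similarity coincides with $r$-congruence for all $X$.

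\end{document}
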